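\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Wcal}{\mathcal W}

\title{Deciding translation equivalence in free groups\\
\Large by stretching link graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two elements of a free group are translation equivalent if their cyclic lengths agree in every
basis, and boundedly translation equivalent if these lengths agree up to a constant factor. We
prove that both relations are decidable in every finite rank. This answers two questions of
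Kapovich and Schupp, which had been answered in rank two.

For the bounded relation we also give a characterisation: it holds if and only if the two
conjugacy classes have commensurable stabilisers in the automorphism group. It can be tested in
time polynomial in the rank and the lengths of the words.
\end{abstract}

\section{Introduction}

Let $F$ be a free group of finite rank $r\geq 2$ with a fixed basis, and let $\|g\|$ be the
cyclically reduced length of $g\in F$. Non-trivial elements $u$ and $v$ are \emph{translation
equivalent} if $\|\varphi(u)\|=\|\varphi(v)\|$ for all $\varphi\in\Aut(F)$. They are
\emph{boundedly translation equivalent} if the ratio $\|\varphi(u)\|/\|\varphi(v)\|$ is bounded
away from $0$ and $\infty$. These notions go back to Kapovich, Levitt, Schupp and Shpilrain
\cite{KLSS}.

Kapovich and Schupp asked whether the two relations are decidable
\cite[Problem (F38), parts (a) and (c)]{BMS}; see \cite[Section 5]{Shp} for a recent survey. Lee
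found algorithms for both when $r=2$ \cite{Lee1,Lee2}. Kapovich and Lustig \cite{KL} showed that
any two filling elements are boundedly translation equivalent. To our knowledge, both questions
were open for every $r\geq 3$. Here we answer them.

\vspace{.3cm}

What can make the ratio unbounded? Consider $v=ta^2t^{-1}a^3$ and $u=t^2a^2$, where $a$ and $t$
are basis elements. The automorphism $t\mapsto ta$ fixes $v$, while its powers make $u$
arbitrarily long. Our main result says that this is the only kind of obstruction. Write
$\Stab(g)$ for the group of automorphisms that fix the conjugacy class of $g$.

\begin{thm}\label{main}
For non-trivial $u,v\in F$ the following are equivalent.
\begin{itemize}
\item $u$ and $v$ are boundedly translation equivalent;
\item $\Stab(u)\cap\Stab(v)$ has finite index in both $\Stab(u)$ and $\Stab(v)$.
\end{itemize}
They can be tested in time polynomial in $r$ and the lengths of $u$ and $v$.
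\end{thm}

This follows from a one-sided statement.

\begin{thm}\label{onesided}
For every non-trivial $v\in F$ there are finitely many finitely generated subgroups $H_i$,
computable in polynomial time, such that for every $u\in F$ the following are equivalent.
\begin{enumerate}
\item There is a constant $C$ with $\|\varphi(u)\|\leq C\|\varphi(v)\|$ for all
$\varphi\in\Aut(F)$;
\item the conjugacy class of $u$ has a finite orbit under $\Stab(v)$;
\item $u$ is conjugate into some $H_i$.
\end{enumerate}
\end{thm}

The method comes from Carmesin's work on embedding 2-complexes in 3-space \cite{Car}. He
stretches a complex along the small separators of its link graphs. This leaves highly connected
parts, cycles whose links are parallel graphs, and sheets of faces between them, and a parameter
built from degrees shows that the process ends. Fulek and T\'oth \cite{FT} and Bl\"asius, Fink and
Rutter \cite{BFR} carried the idea over to constrained planarity.

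We apply it to the presentation complex of $v$, whose link graph is the Whitehead graph. We
stretch along those local 2-separators that continue forever in both directions, and call them
walls. A count of degrees shows that a separator which continues for a linear number of steps
continues forever. This gives a linear inequality between lengths, with an explicit constant
(Theorem~\ref{linear}), and it also gives the running time.

The exact relation is handled by a separate and shorter argument, in which parts of low degree
are collapsed. For this one we claim no polynomial bound.

\begin{thm}\label{exact}
Translation equivalence in free groups of finite rank is decidable.
\end{thm}

Several other ideas are borrowed. Walls are a combinatorial form of the cut pairs studied by Otal
\cite{Otal} and by Cashen and Macura \cite{CMa}. Our stretched complex is a variant of Cashen's
relative JSJ decomposition \cite{Cas}, for which Cashen and Manning \cite{CMn} gave an algorithm.
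Passing to maximal cyclic edge groups is as in Dahmani and Guirardel \cite{DG}. The shortening
argument of Rips and Sela \cite{RS} suggests another route from (2) to (1), without constants; we
do not use it. For Theorem~\ref{exact} we combine the collapsing process of the Rips machine
\cite{BF,GLP} with Karr's method for finding the linear invariants of a program \cite{Karr}.

The paper begins with 2-connected link graphs and reduces to them at the end. In
Section~\ref{s:walls} we prove the inequality for elements that no wall separates. In
Section~\ref{s:stretch} we stretch along the walls, and in Section~\ref{s:surf} we read off the
subgroups $H_i$. Section~\ref{s:conn} removes the connectivity assumption. The algorithms,
including the one for Theorem~\ref{exact}, are in Section~\ref{s:alg}.

Background on free groups, graphs of groups and core graphs can be found in
\cite{LS,Serre,Sta}.

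\section{A linear bound for elements not separated by walls}\label{s:walls}

The aim of this section is Theorem~\ref{linear}. We start by defining walls.

Let $T$ be the Cayley tree of $F$, the universal cover of the rose with $r$ petals. A
\emph{free action} is an action of $F$ on a simplicial tree with edges of length one in which no
non-trivial element fixes a point. We write $\ell$ for its translation length function. For
example, letting $F$ act on $T$ via $\varphi\in\Aut(F)$ gives $\ell(g)=\|\varphi(g)\|$.

A non-trivial $w\in F$ defines a circle immersed in the rose. Its lifts to $T$ are the
\emph{$w$-lines}. There is one for each coset of $\langle w\rangle$, and we keep them distinct
even if their images coincide. Every vertex of $T$ lies on $\|w\|$ of them.

Let $W$ be a finite list of non-trivial elements. Put $n=\sum_{w\in W}\|w\|$ and
$\ell(W)=\sum_{w\in W}\ell(w)$. The $w$-lines with $w\in W$ are the \emph{strands}, and $S(e)$ is
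the set of strands through an edge $e$ of $T$. The \emph{link graph} at a vertex $x$ of $T$ has
the $2r$ edges at $x$ as its vertices, and each strand through $x$ joins the two edges it uses.
This is the Whitehead graph of $W$; it has no loops. \emph{Until the end of
Section~\ref{s:surf} we assume that it is 2-connected}, that is, connected and without a
cutvertex. In particular $|S(e)|\geq 2$ for all $e$.

Let $P$ be a finite or infinite path in $T$ with at least one edge. A \emph{branch} of $P$ is an
edge outside $P$ incident with an interior vertex of $P$. A \emph{colouring} of $P$ assigns black
or white to every strand that contains an edge or an interior vertex of $P$, in such a way that
all strands through any one branch get the same colour. This is then the colour of that branch.
The \emph{trace} of a colouring at an edge $e$ of $P$ is the set of black strands in $S(e)$. A
colouring is \emph{proper} if it uses both colours.

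Viewed as sets of black strands, the colourings of $P$ form a Boolean algebra. They restrict to
subpaths. If one path ends with an oriented edge $e$ and another starts with $e$, then colourings
of the two with the same trace at $e$ combine to a colouring of their union.

A \emph{wall} is a proper colouring of a two-way infinite path. It \emph{separates} $u\in F$ if
some $u$-line contains two of its branches of different colours.

\begin{thm}\label{linear}
If no wall separates the non-trivial element $u$, then every free action satisfies
$\ell(u)\leq 16\,n\,\|u\|\,\ell(W)$.
\end{thm}

We prepare the proof with three lemmas.

\begin{lem}\label{proper}
A proper colouring of $P$ uses both colours at every edge of $P$.
\end{lem}

\begin{proof}
Suppose that all strands through the edge $e$ of $P$ are white, say. Let $x$ be an interior vertex
of $P$ incident with $e$, and let $e'$ be the other edge of $P$ at $x$. In the link graph at $x$,
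each vertex except $e'$ sees only one colour. As the link graph stays connected when $e'$ is
deleted, this colour is always white. So all strands through $x$ are white, including those
through $e'$. By induction along $P$, no strand is black.
\end{proof}

Let $e$ be an oriented edge. A \emph{$k$-path from $e$} is a path $e_0\dots e_k$ with $e_0=e$. The
traces at $e$ of the colourings of such a path $P$ are the unions of parts of a partition $\pi_P$
of $S(e)$. Two subsets $\beta,\gamma$ of $S(e)$ \emph{cross} if $\beta\cap\gamma$,
$\beta\setminus\gamma$, $\gamma\setminus\beta$ and $S(e)\setminus(\beta\cup\gamma)$ are all
non-empty. We write $z_+=\max(z,0)$.

\begin{lem}\label{partitions}
Let $d=|S(e)|$ and $k\geq 0$.
\begin{enumerate}
\item If $P$ and $Q$ are distinct $k$-paths from $e$, then no union of parts of $\pi_P$ crosses a
union of parts of $\pi_Q$.
\item The $k$-paths from $e$ give at most $3d$ distinct partitions.
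\item Let $P$ be a $k$-path from $e$, and let $Q$ range over its extensions by one edge. Then
$\pi_P$ refines each $\pi_Q$, and $\sum_Q(|\pi_Q|-2)_+\leq(|\pi_P|-2)_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the last edges of the $k$-paths from $e$ as vertices, and join two of them for each strand
that contains both. This graph is connected. Indeed, for $k=0$ it is a single vertex, and
increasing $k$ replaces each vertex by a link graph with one vertex deleted. For each $s\in S(e)$
attach a leaf, called $s$, to the vertex through which $s$ passes. Call the result $G_k$.

Let $P$ be a $k$-path with last edge $f$. The vertices of $G_k$ at or beyond any one branch of
$P$ span a connected subgraph, by the same induction. So two strands lie in the same part of
$\pi_P$ if and only if their leaves lie in the same component of $G_k-f$.

For (1), let $f'$ be the last edge of $Q$. Let $C$ be the component of $G_k-f$ containing $f'$,
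and $C'$ that of $G_k-f'$ containing $f$. Every vertex lies in $C$ or $C'$. Up to complements, a
union of parts of $\pi_P$ avoids $C$ and a union of parts of $\pi_Q$ avoids $C'$. Then the two are
disjoint.

For (2), take a tree in $G_k$ whose set of leaves is $S(e)$. If $|\pi_P|\geq 2$, then $f$ lies on
this tree. Either $f$ is one of its at most $d-2$ vertices of degree at least three, or $\pi_P$ is
one of the at most $2d-3$ bipartitions given by its edges.

For (3), colourings of $Q$ restrict to $P$, so $\pi_P$ refines $\pi_Q$. We may assume that
$|\pi_P|\geq2$. Take a tree in $G_{k+1}$ whose leaves consist of one strand from each part of
$\pi_P$. If $|\pi_Q|\geq 2$, the last edge of $Q$ has degree at least $|\pi_Q|$ in this tree. The
sum of $\deg-2$ over the non-leaves of the tree is $|\pi_P|-2$.
\end{proof}

Let $\Bcal_k(e)$ be the set of traces at $e$ of proper colourings of $k$-paths from $e$. By
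Lemma~\ref{proper} we have $\Bcal_{k+1}(e)\subseteq\Bcal_k(e)$. Every singleton $\{s\}$ is the
trace of a wall: follow $s$, and colour only $s$ black. Put $D=4n-1$.

\begin{lem}\label{depth}
Every member of $\Bcal_D(e)$ is the trace of a colouring of a ray starting with $e$.
\end{lem}

\begin{proof}
Let $a_k$ be the largest number of pairwise non-crossing bipartitions of $S(e)$ with sides in
$\Bcal_k(e)$. Let $b_k=\sum_P(|\pi_P|-3)_+$, where $P$ ranges over the $k$-paths from $e$. Clearly
$a_{k+1}\leq a_k$. By Lemma~\ref{partitions}(3) we have $b_{k+1}\leq b_k$, with equality only if
each $\pi_P$ with at least four parts equals $\pi_Q$ for some extension $Q$ of $P$.

\begin{sublem}
If $a_{k+1}=a_k$ and $b_{k+1}=b_k$, then $\Bcal_{k+1}(e)=\Bcal_k(e)$.
\end{sublem}

\begin{proof}
Let $\beta\in\Bcal_k(e)$. If $\beta$ crosses another member, then by Lemma~\ref{partitions}(1)
both are unions of parts of the same $\pi_P$. This has at least four parts, so
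$\beta\in\Bcal_{k+1}(e)$. Otherwise $\beta$ crosses no member of a largest non-crossing family
from $\Bcal_{k+1}(e)$. Since $a_{k+1}=a_k$, it already belongs to that family.
\end{proof}

Let $d=|S(e)|$. For $d\geq3$ we have $d\leq a_k\leq 2d-3$ and $0\leq b_k\leq d-3$, and for $d=2$
both numbers are constant. So $\Bcal_k(e)$ changes fewer than $2d$ times. The values of $d$ for
the $2r$ orbits of oriented edges sum to $2n$. Hence for some $k\leq D$ we have
$\Bcal_{k+1}(e)=\Bcal_k(e)$ for all $e$ simultaneously.

Now $\beta\in\Bcal_{k+1}(e)$ if and only if some path $ee'$ has a colouring with trace $\beta$ at
$e$ and with trace in $\Bcal_k(e')$ at $e'$. So the sets never change again, and
$\Bcal_{D+1}=\Bcal_D$. By the same rule, a colouring whose last trace is in $\Bcal_D$ extends by
one edge to another such colouring. Repeating this gives the ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
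Let $F$ act freely on $T'$, and fix a vertex $p$ and an edge $\varepsilon$ of $T'$. Colour each
vertex $g$ of $T$ by the side of $\varepsilon$ that contains $gp$. As the action is free, only
finitely many edges of $T$ have endvertices of different colours. So the ends of $T$ inherit
colours. Call a line \emph{split} if its two ends have different colours.

The $w$-line of the coset $g\langle w\rangle$ is split if and only if $\varepsilon$ lies on the
axis of $gwg^{-1}$ in $T'$. Thus $\ell(w)$ is the number of split $w$-lines, summed over one
$\varepsilon$ from each orbit of edges. It therefore suffices to show the following for a fixed
$\varepsilon$: if $c$ strands are split, then at most $16n\|u\|c$ of the $u$-lines are split. We
may assume that there are ends of both colours.

Let $\tau$ be a minimal non-empty finite subtree of $T$ such that each edge leaving $\tau$ leads
to ends of only one colour. Every split line meets $\tau$. If $\tau$ is a single vertex, then
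$c\geq1$ as the link graph is connected, and at most $\|u\|$ of the $u$-lines are split. So assume
that $\tau$ has $m\geq2$ leaves.

By minimality, both colours occur on the edges that leave $\tau$ at any given leaf. A link graph
with one vertex deleted is connected, so some split strand meets $\tau$ in that leaf only.
\emph{Mark} the vertices at which a split strand enters or leaves $\tau$, and those of degree at
least three in $\tau$. At most $m+2(c-m)+(m-2)$ vertices are marked. They cut $\tau$ into fewer
than $2c$ paths.

Let $P$ be one of these paths. No strand through a branch of $P$ is split. Give each such strand
the colour of its ends, and colour black all strands that contain the whole of $P$. This is a
colouring of $P$. Obtain $P'$ from $P$ by removing $D$ edges at either end, and call the interior
vertices of $P'$, if there are any, \emph{deep}. If $P'$ has branches of both colours, then by
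Lemmas~\ref{proper} and~\ref{depth} its colouring extends to a wall.

A split $u$-line that meets $\tau$ only in deep vertices would contain two branches of different
colours of some $P'$, and then a wall would separate $u$. So each split $u$-line contains a vertex
of $\tau$ that is not deep. There are at most $2c(2D+2)=16nc$ such vertices, and each lies on
$\|u\|$ of the $u$-lines.
\end{proof}

\section{Stretching along walls}\label{s:stretch}

In this section we stretch the rose to a 2-complex in which the walls run inside a surface. We say
that a graph mapped to the rose \emph{carries} $u$ if one of its closed walks maps to the
conjugacy class of $u$.

\begin{thm}\label{stretched}
There are a finite graph $R$, a compact surface $\Sigma$ without closed components, and a space
$Y$ obtained by gluing $\partial\Sigma$ to $R$, together with a map from $Y$ to the rose, with the
following properties.
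\begin{enumerate}
\item The map identifies $\pi_1(Y)$ with $F$. It is injective on the fundamental group of every
component of $R$, of $\Sigma$ and of $\partial\Sigma$.
\item The graph $R$ carries every element of $W$.
\item No wall separates a non-trivial element carried by $R$.
\item The graph $R$ has $O(n)$ edges, and $\Sigma$ is built from $O(n)$ discs and strips.
\end{enumerate}
\end{thm}

\subsection{Stretching edges to trees}

Let $\Wcal(e)$ be the set of traces of walls at $e$, and let $\Ncal(e)$ consist of those members
of $\Wcal(e)$ that cross no other member. By Lemma~\ref{proper}, a colouring of a given path is
determined by its trace at any one edge. So each path has only finitely many colourings. An
\emph{atom} is a wall whose set of black strands is minimal among the walls on its path. Every
wall is a union of atoms on the same path.

\begin{lem}\label{atoms}
A set $\beta\subseteq S(e)$ is in $\Ncal(e)$ if and only if $\beta$ or its complement is the trace
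of an atom.
\end{lem}

\begin{proof}
Let $\beta$ be the trace of a wall. If each colour of this wall contains at least two atoms, then
the union of a black and a white atom has a trace that crosses $\beta$. Conversely, suppose that
the trace of an atom crosses the trace of another wall. By Lemma~\ref{partitions}(1), applied to
both orientations of $e$ and all $k$, the two walls lie on the same path. Their intersection then
contradicts the minimality of the atom.
\end{proof}

The family $\Ncal(e)$ is non-crossing, closed under complements and contains all singletons. So
there is a unique tree $K_e$ with set of leaves $S(e)$ and no node of degree two whose edges
induce exactly the bipartitions with sides in $\Ncal(e)$.

The \emph{stretched link} $\Lambda_x$ at a vertex $x$ of $T$ is the disjoint union of the trees
$K_e$ for the edges $e$ at $x$, with the two leaves of each strand through $x$ identified. It is
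connected.

Consider an atom whose path passes through $x$ along $e$ and $e'$. Colour the nodes of $K_f$, for
each branch $f$ at $x$, with the colour of $f$. By Lemma~\ref{atoms}, the trace at $e$ corresponds
to an edge of $K_e$. Colour the nodes on each side of this edge like the leaves on that side, and
do the same for $e'$. We call this the \emph{induced colouring} of $\Lambda_x$. Exactly two edges
join nodes of different colours.

\begin{lem}\label{cuts}
Every edge of $\Lambda_x$ lies in a cut of size two. Every non-empty cut of $\Lambda_x$ contained
in a single tree $K_e$ has size at least three.
\end{lem}

\begin{proof}
Each edge of $K_e$ comes from an atom, whose induced colouring gives the first claim. The link
graph stays connected when $e$ is deleted. So a cut contained in $K_e$ has all leaves of $K_e$ on
one side. The nodes of $K_e$ on the other side have degree at least three, and hence send at least
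three edges across the cut.
\end{proof}

\subsection{Stretching local 2-separators}

In particular, $\Lambda_x$ has no bridge. Identify any two of its nodes that are not separated by
a cut of size two. It is well known \cite{DKL} that the result is a cactus: it is connected, each
edge lies on exactly one cycle, and two distinct edges lie on the same cycle if and only if they
form a cut of $\Lambda_x$. Fill each cycle with a disc. This gives a contractible 2-complex $Z_x$.

By Lemma~\ref{cuts}, each disc has at least two sides, and these lie in distinct trees $K_e$.
Moreover each $K_e$ embeds in $Z_x$. Indeed, given two of its nodes, take an edge of $K_e$ between
them. A cut of size two containing this edge contains no other edge of $K_e$, so it separates the
two nodes.

\begin{proof}[Proof of Theorem~\ref{stretched}]
For each edge $e=xy$ of $T$, glue the two ends of $K_e\times[0,1]$ to the copies of $K_e$ in $Z_x$
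and $Z_y$. Let $Y$ be the quotient of the resulting space by $F$. Collapsing the contractible
spaces $Z_x$ and $K_e$ maps $Y$ to the rose, and by van Kampen's theorem this induces an
isomorphism of fundamental groups.

The vertices of $R$ are the vertices of the cactus, and its edges are the arcs
$\{q\}\times[0,1]$, where $q$ is a node of some $K_e$. The edges of the trees $K_e$ give strips.
Gluing these strips to the sides of disjoint copies of the discs gives $\Sigma$. Its boundary
consists of the remaining sides of the strips, and these are attached to $R$. Statement (4) holds
as $K_e$ has fewer than $2|S(e)|$ nodes.

Since each $K_e$ embeds in $Z_x$, the graph $R$ is immersed in the rose. The surface $\Sigma$
retracts to a graph with a vertex for each disc and an edge for each strip. The sides of a disc
lie in distinct trees and there are at least two of them. So this graph and $\partial\Sigma$ are
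immersed in the rose too. This proves (1). The leaves of the trees trace out the elements of $W$,
which proves (2).

For (3) it suffices to consider atoms. Let $u$ be carried by $R$. Every $u$-line lifts to a path
in the preimage of $R$. So it selects a node of $K_e$ at each of its edges $e$, and at each of its
vertices $x$ the two selected nodes are identified in $Z_x$. Suppose that it joins the path of an
atom by a branch $f$ and leaves it by a branch $f'$. At each vertex $x$ in between, the two
selected nodes have the same colour in the induced colouring of $\Lambda_x$, as no cut of size two
separates them. At each edge $e=xy$ in between, the induced colourings of $\Lambda_x$ and
$\Lambda_y$ agree on $K_e$. Thus $f$ and $f'$ have the same colour.
\end{proof}

\begin{eg}\label{example}
Let $r=2$ and let $W$ consist of $v=ta^2t^{-1}a^3$. The link graph is a parallel graph with five
paths. The $a$-edge is stretched to a star with five leaves, and the $t$-edge to a single edge.
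The graph $R$ consists of two circles, which read $v$ and $a$. The surface $\Sigma$ is a pair of
pants attached along $v$, $a^2$ and $a^3$. The circle reading $a$ is the analogue of a para-cycle
of \cite{Car}, with winding numbers two and three.
\end{eg}

\section{Surfaces and roots}\label{s:surf}

In this section we define the subgroups of Theorem~\ref{onesided} for a 2-connected link graph.

A Klein bottle with one hole has fundamental group $\langle c,t\rangle$ with boundary
$ctct^{-1}$, where $c$ is a two-sided simple closed curve. We cut each such component of $\Sigma$
along $c$, so that it becomes a pair of pants. The \emph{pieces} of $Y$ are the components of $R$,
these curves $c$, and the components of the cut surface. By Theorem~\ref{stretched}(1) they
present $F$ as a bipartite graph of groups, with an infinite cyclic edge group for each boundary
circle. Let $J$ be its Bass--Serre tree, and let $G_x$ be the stabiliser of a vertex $x$.

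A piece is \emph{small} if it is a component of $R$, a curve $c$, an annulus, a M\"obius strip, a
pair of pants or a projective plane with two holes. The other pieces are \emph{large}. We use the
same words for the vertices of $J$. The \emph{root} of a non-trivial cyclic subgroup of $F$ is the
maximal cyclic subgroup containing it. For a vertex $x$ of $J$, let $H_x$ be generated by $G_x$
and the roots of the stabilisers of the edges at $x$. In Example~\ref{example}, the pair of pants
gives $H_x=\langle a,tat^{-1}\rangle$.

\subsection{Small pieces stay short}

We use the following standard facts on free actions \cite{Chi,CM}. Here $g$ and $h$ are
non-trivial elements with axes $A_g$ and $A_h$.
\begin{itemize}
\item[(T1)] Every point $p$ satisfies $d(p,gp)=\ell(g)+2d(p,A_g)$.
\item[(T2)] If the axes share no edge, or direct their common edges the same way, then
$\ell(gh)=\ell(g)+\ell(h)+2d(A_g,A_h)$.
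\item[(T3)] If they meet in a path of length $\delta<\min(\ell(g),\ell(h))$ and direct it in
opposite ways, then $\ell(gh)=\ell(g)+\ell(h)-2\delta$.
\end{itemize}

\begin{lem}\label{trees}
Every free action has the following properties.
\begin{enumerate}
\item Let $h_1,\dots,h_m$ be non-trivial. If $\ell(h_i)\leq M$ for all $i$ and
$\ell(h_ih_j)\leq M$ for all $i<j$, then some point is moved at most $2M$ by every $h_i$.
\item $\ell(g)+\ell(h)\leq\max(\ell(gh),\ell(gh^{-1}))$ for all non-trivial $g,h$.
\item $\ell(c)\leq\ell(ctct^{-1})$ for all non-trivial $c$ and all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the axes have pairwise distance at most $M/2$ by (T2). By Helly's theorem for trees,
their $M/2$-neighbourhoods have a common point. Now apply (T1). Statement (2) holds because (T2)
applies to $gh$ or to $gh^{-1}$.

For (3), by (T2) and (T3) it suffices to exclude that the axes of $c$ and $tct^{-1}$ share a
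finite path $I$ of length at least $\ell(c)/2$ and direct it in opposite ways. In that case
$t^{-1}I\subseteq A_c$, so $I$ meets $gI$ for some $g=c^kt^{-1}$. On $I$ the element $g$ agrees
with a reflection of the line $A_c$. This reflection preserves $I\cap gI$, so $g$ fixes the
midpoint of $I\cap gI$. As $g\neq1$, this contradicts freeness.
\end{proof}

\begin{lem}\label{short}
Let $x$ be small. Up to conjugation, $H_x$ is generated by $O(n)$ words of length $O(n)$ such
that in every free action some point is moved at most $O(n^2)\,\ell(W)$ by each of these words.
The implied constants are absolute.
\end{lem}

\begin{proof}
By (T1), we have $d(p,zp)\leq d(p,z^kp)$ for $k\geq1$. So it suffices to find such generators for
$G_x$ that include a generator of each incident edge group, up to conjugacy in $G_x$.

For a component of $R$, take the basis given by a spanning tree, and add the attached boundary
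circles, joined to the base point within that tree. These words and their pairwise products have
length $O(n)$ and are carried by $R$. So Theorems~\ref{stretched}(3) and~\ref{linear} and
Lemma~\ref{trees}(1) apply.

In particular, every component of $\partial\Sigma$ has translation length $O(n^2)\,\ell(W)$. By
Lemma~\ref{trees}(3), so does every curve $c$. This settles the curves $c$, the annuli and the
M\"obius strips. A pair of pants has a basis $g,h$ with boundary circles $g$, $h$ and $gh$, and
Lemma~\ref{trees}(1) applies. A projective plane with two holes has a basis $g,h$ with boundary
circles $gh$ and $gh^{-1}$, and we apply first (2) and then (1) of Lemma~\ref{trees}.

These bases, and the basis $c,t$ of a Klein bottle, can be chosen of length $O(n)$. Indeed,
merging the discs of such a surface along a spanning tree of strips leaves one disc and two
strips, and there are only finitely many such configurations.
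\end{proof}

\subsection{All other elements can be twisted}

Let $\Stab(W)$ be the intersection of the groups $\Stab(w)$ with $w\in W$.

\begin{lem}\label{twist}
If the conjugacy class of $u$ has a finite orbit under $\Stab(W)$, then $u\in H_x$ for some small
vertex $x$ of $J$.
\end{lem}

\begin{proof}
First we deal with the large pieces.

\begin{sublem}\label{nolarge}
In $J$, the element $u$ fixes a small vertex or has an axis all of whose vertices are small.
\end{sublem}

\begin{proof}
Let $\Sigma_0$ be a large piece. It has negative Euler characteristic and is not a pair of pants,
a projective plane with two holes or a Klein bottle with one hole. So it has a pseudo-Anosov
mapping class \cite{Pen}. No positive power of this class fixes a non-trivial, non-peripheral
conjugacy class of $\pi_1(\Sigma_0)$. Some power is represented by a homeomorphism $h$ that is the
identity on the boundary. Extended by the identity to $Y$, it gives an element of $\Stab(W)$. So a
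positive power of $h$ fixes the conjugacy class of $u$.

A non-trivial, non-peripheral element of $\pi_1(\Sigma_0)$ fixes only one vertex of $J$. Hence two
such elements that are conjugate in $F$ are conjugate in $\pi_1(\Sigma_0)$. So $u$ is not
conjugate to such an element. Thus if $u$ fixes a large vertex, it also fixes an edge at that
vertex, and the other endvertex of this edge is small.

Now suppose that the axis of $u$ contains a vertex above $\Sigma_0$. The two edges of the axis at
such a vertex give a pair of distinct boundary subgroups of $\pi_1(\Sigma_0)$, up to simultaneous
conjugation. The finite set of these pairs depends only on the conjugacy class of $u$. So a
positive power of $h$ fixes one such pair, and with it the conjugacy class of every element of the
subgroup that the pair generates. This subgroup is not cyclic, so it contains a non-peripheral
element. This is a contradiction.
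\end{proof}

Next we make all edge groups maximal cyclic. Suppose that some edge stabiliser differs from its
root $Z$. The group $Z$ fixes a vertex, and the given stabiliser fixes the path from there to the
given edge. So there is an edge $yx$ whose stabiliser $C$ is a proper subgroup of $Z$ and such
that $Z$ fixes $y$. In the graph of groups, replace $C$ by $Z$ and $G_x$ by $Z*_CG_x$. This does
not change the fundamental group, and the old tree maps equivariantly and simplicially onto the
new one. After at most one step per edge of the graph of groups we reach a tree $J'$ whose edge
stabilisers are maximal cyclic. The image of each vertex $x$ of $J$ has stabiliser $H_x$.

\begin{sublem}
The element $u$ fixes a vertex of $J'$.
\end{sublem}

\begin{proof}
Suppose not, and collapse all orbits of edges except one that meets the axis of $u$. This writes
$F$ as an amalgam or an HNN extension over a maximal cyclic group $\langle z\rangle$, in which $u$
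is not conjugate into a vertex group. The Dehn twist $\theta$ conjugates one factor by $z$, or
sends the stable letter $t$ to $tz$, respectively. The elements of $W$ are conjugate into vertex
groups, so $\theta\in\Stab(W)$.

Write $u$ in cyclically reduced normal form. Then $\theta^k(u)$ is conjugate to a product
$z^{\pm k}g_1\cdots z^{\pm k}g_m$ with $m\geq1$, where the $g_i$ do not depend on $k$ and lie
outside $\langle z\rangle$. (In the HNN case the $g_i$ have the forms $g$, $gt$, $t^{-1}g$ and
$t^{-1}gt$ with $g$ in the vertex group, and Britton's lemma applies.) As $\langle z\rangle$ is
maximal cyclic, no $g_i$ commutes with $z$. So the cancellation at each $g_i$ is bounded
independently of $k$, and $\|\theta^k(u)\|$ tends to infinity. This contradicts the finiteness of
the orbit.
\end{proof}

The image in $J'$ of the vertex or axis from Sublemma~\ref{nolarge} is a subtree invariant under
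$u$. Its vertex nearest to a fixed vertex of $u$ is also fixed by $u$. Hence $u\in H_x$ for a
small vertex $x$.
\end{proof}

\section{Increasing the connectivity of the link graph}\label{s:conn}

In this section we reduce to 2-connected link graphs and deduce the characterisations stated in
the Introduction. The reduction is Whitehead's.

\begin{lem}\label{whitehead}
Let $v\neq1$. In polynomial time one can find a sequence of Whitehead automorphisms, each
decreasing the cyclic length of $v$, after which the letters occurring in the cyclic word $v$ and
their inverses span a connected link graph without a cutvertex.
\end{lem}

\begin{proof}
Let $A$ be a set of vertices of the link graph with $a\in A$ and $a^{-1}\notin A$. The associated
Whitehead automorphism changes $\|v\|$ by the number of edges leaving $A$ minus the degree of $a$
\cite[Proposition I.4.16]{LS}. If a component with an edge contains $a$ but not $a^{-1}$, let $A$
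be that component. Otherwise all components with edges are closed under inversion, so there is
only one. If it has a cutvertex $a$, let $A$ consist of $a$ and one of the parts left by deleting
$a$ that does not contain $a^{-1}$. In both cases the length decreases.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorems~\ref{onesided} and~\ref{main}]
In Theorem~\ref{onesided}, (1) implies (2) as only finitely many conjugacy classes have length at
most $C\|v\|$. It remains to choose the $H_i$ so that (2) implies (3) and (3) implies (1).

\textbf{Case 1:} $r=2$. Let $W$ consist of $v$ and the commutator of the two basis elements. The
link graph contains a spanning 4-cycle, so it is 2-connected. Let the $H_i$ be the groups $H_x$,
one for each small piece. Since $\Stab(W)\subseteq\Stab(v)$, Lemma~\ref{twist} shows that (2)
implies (3). By a theorem of Nielsen, every automorphism maps the commutator to a conjugate of
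itself or of its inverse. So the action via $\varphi$ has
$\ell(W)=\|\varphi(v)\|+4\leq5\|\varphi(v)\|$. Thus (3) implies (1) by Lemma~\ref{short}.

\textbf{Case 2:} $r\geq3$. We may assume that $v$ is cyclically reduced and satisfies the
conclusion of Lemma~\ref{whitehead}. Let $F_1$ be generated by the letters occurring in $v$. If
$F_1$ is cyclic, let it be the only $H_i$. Otherwise apply Section~\ref{s:surf} to $F_1$ and
$W=(v)$, and take one group $H_x$ for each small piece. Every $\varphi\in\Aut(F)$ gives a free
action of $F_1$ on $T$. So (3) implies (1): this is clear if $F_1$ is cyclic, and follows from
Lemma~\ref{short} otherwise.

Now assume (2), and suppose that the cyclic word $u$ contains a basis letter $t$ outside $F_1$. As
$r\geq3$, there is a word $z\neq1$ in the letters other than $t$ that commutes with none of the
non-trivial subwords of $u$ between consecutive occurrences of $t^{\pm1}$. The automorphism
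$t\mapsto tz^k$ fixes $v$ and cancels no occurrence of $t$. It turns each such subword $g$,
possibly empty, into $z^kgz^{-k}$, $z^kg$, $gz^{-k}$ or $g$. The last form occurs only between
$t^{-1}$ and $t$, so not always. Hence the cyclic length tends to infinity with $k$, contrary to
(2).

Thus we may assume that $u\in F_1$. Automorphisms of $F_1$ extend to $F$, and elements of $F_1$
that are conjugate in $F$ are conjugate in $F_1$. So (3) holds trivially or by Lemma~\ref{twist}.

Finally, (2) says that $\Stab(u)\cap\Stab(v)$ has finite index in $\Stab(v)$. Applying this to
$(u,v)$ and to $(v,u)$ gives the equivalence in Theorem~\ref{main}.
\end{proof}

\section{Algorithmic consequences}\label{s:alg}

\subsection{Bounded translation equivalence}

Here we prove the running times in Theorems~\ref{main} and~\ref{onesided}. Given $v$, the
algorithm takes the following steps.

\begin{enumerate}
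\item It computes the list $W$ of Section~\ref{s:conn}, using Lemma~\ref{whitehead} if $r\geq3$.
If $F_1$ is cyclic, it skips to step 5.

\item For each orbit of oriented edges $e$ and $k=0,\dots,D$, it computes the set of partitions
$\pi_P$ given by the $k$-paths from $e$. If $P$ consists of $e$ followed by a path $Q$ starting
with $e'$, then $\pi_P$ is found from $\pi_Q$ by splitting the vertex $e'$ of the link graph
according to $\pi_Q$, splitting $e$ into leaves, and taking components. By
Lemma~\ref{partitions}(2), each set has at most $3|S(e)|$ members.

\item It computes the trees $K_e$. Let $\bar e$ be the reverse of $e$. By Lemma~\ref{depth} we
have $\Wcal(e)=\Bcal_D(e)\cap\Bcal_D(\bar e)$. So $\Wcal(e)$ consists of the non-empty proper
unions of parts of $O(n^2)$ partitions, namely the finest common coarsenings of a partition for
$e$ and one for $\bar e$. Each member of $\Ncal(e)$ is a single part or the complement of one. If
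such a candidate crosses a union of parts of a partition, then it crosses a union of at most two
of these parts. So all candidates can be tested.

\item It builds the cactus, $R$ and $\Sigma$, and recognises the small pieces by Euler
characteristic, orientability and number of boundary circles. It then writes down the generators
of Lemma~\ref{short} and folds them to core graphs \cite{Sta}.

\item It undoes the Whitehead automorphisms of step 1 one at a time, each time folding and
passing to the core. Let $N$ be the length of the input word $v$. In every intermediate basis $W$
has length $O(N)$. So by Lemma~\ref{short} a conjugate of $H_x$ is generated there by $O(N)$ words
of length $O(N^3)$. Hence all these core graphs have $O(N^4)$ edges.
\end{enumerate}

Each step takes polynomial time. An element $u$ is conjugate into $H_i$ if and only if its cyclic
reduction can be read along a closed walk in the core graph of $H_i$. Testing this for $(u,v)$ and
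for $(v,u)$ completes the proofs of Theorems~\ref{onesided} and~\ref{main}. \qed

\subsection{Collapsing bands}

This subsection contains the lemma behind Theorem~\ref{exact}.

A \emph{band system} consists of finitely many disjoint non-degenerate compact intervals and
finitely many \emph{bands}. A band is an isometry between two non-degenerate closed subintervals,
its \emph{bases}. The endpoints of the bases cut the intervals into \emph{segments}, whose lengths
we require to be rational. The \emph{type} of the system records the order of the segments in each
interval, the segments making up each base, and which bands reverse orientation.

For a type $t$, let $L_t$ be the space of rational vectors, indexed by the segments, for which the
two bases of each band have the same length. The systems of type $t$ are the vectors of $L_t$ with
all entries positive.

Cut all segments into \emph{cells} of one common length. Join two cells by an edge for each band
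that maps the first onto the second; loops and parallel edges may arise. The system is
\emph{acyclic} if this \emph{cell graph} is a forest. Subdividing the cells replaces the cell graph
by a finite cover, so the choice of the length does not matter.

\begin{lem}\label{span}
Given a type $t_0$, one can compute the subspace of $L_{t_0}$ spanned by the acyclic systems.
\end{lem}

\begin{proof}
We use three \emph{moves}. To delete a segment means to replace its interval by the at most two
non-degenerate intervals on either side of it.
\begin{enumerate}
\item Delete a segment that lies in no base.
\item Delete a segment $s$ that lies in exactly one base, and replace the band $\beta$ of that
base by its restrictions to the at most two remaining parts of the base.
\item Delete an interval that is a base of each of two distinct bands and contains no further
base, and replace these two bands by their composition.
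\end{enumerate}
In the cell graph, the moves delete isolated vertices, delete leaves, and suppress vertices of
degree two. So a system is acyclic before a move if and only if it is acyclic afterwards.

Suppose that $t_0$ has $m$ bands and $m'$ segments. Let $\Scal$ be the finite set of types with at
most $3m$ bands and at most $m'+12m+2$ segments.

\begin{sublem}\label{finite}
Every acyclic system of type $t_0$ can be reduced to the empty system by moves, using only types
in $\Scal$.
\end{sublem}

\begin{proof}
Let $G$ be the graph whose vertices are the intervals and whose edges are the bands. No move
increases its first Betti number. Indeed, an edge is gained only when move 2 cuts both an interval
and a band in two, and then the old graph is obtained from the new one by folding two edges with
distinct endvertices. So the Betti number stays at most $m$.

Apply move 1 whenever possible. Otherwise, suppose that some interval contains at most two bases.
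If one of its segments lies in only one base, then this segment is at an end of that base, and
move 2 does not increase the number of bands. If not, both bases are the whole interval. They
belong to distinct bands by acyclicity, and we apply move 3.

In the remaining case $G$ has minimum degree at least three, and so it has fewer than $3m$ edges.
The cell graph has a leaf, so move 2 applies, and it adds at most one band.

Thus there are never more than $3m$ bands. Whenever move 1 does not apply, there are at most $12m$
segments. Move 1 reduces their number, and no move adds more than two. The process ends since each
move deletes cells.
\end{proof}

A \emph{transition} $\theta$ from a type $t$ consists of a move and, for move 2, the positions of
the ends of the image of $s$ relative to the segments of the other base. It determines the
resulting type $t'$. Subdivide the segments of $t$ at these at most two positions. Let $L_\theta$
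be the space of vectors on the subdivided segments that satisfy the equations of all bands, where
in move 2 we count $\beta$ as its at most three parts. Adding up lengths gives linear maps
$\sigma_\theta\colon L_\theta\to L_t$ and $\rho_\theta\colon L_\theta\to L_{t'}$. Each positive
$z\in L_\theta$ describes a move from $\sigma_\theta(z)$ to $\rho_\theta(z)$, and all moves arise
in this way.

Every positive $y\in L_{t'}$ has a positive preimage under $\rho_\theta$. To find one, divide the
length of each segment of $t'$ arbitrarily among the subdivided segments it contains. Only the
deleted segment then lacks a length. In move 1 any length will do. In move 2 we use the length of
the image of $s$, and in move 3 the width of the composed band. No other equation involves the
deleted segment.

So the positive preimages of $y$ form a non-empty open subset of a coset of $\ker\rho_\theta$.
Hence, for any non-empty set $P$ of positive vectors of $L_{t'}$, the positive vectors of
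$\rho_\theta^{-1}(P)$ span $\rho_\theta^{-1}(\operatorname{span}P)$.

For $t\in\Scal$, let $P_t^k$ be the set of systems of type $t$ that can be emptied by at most $k$
moves within $\Scal$, and let $V_t^k$ be its span. For non-empty types $t$ we have shown that
\[
V_t^{k+1}=\sum_\theta\sigma_\theta\bigl(\rho_\theta^{-1}(V_{t'}^k)\bigr),
\]
where $\theta$ ranges over the transitions from $t$ with $t'\in\Scal$ and $P_{t'}^k\neq\emptyset$.
Also $P_t^{k+1}\neq\emptyset$ if and only if there is such a transition. So we can compute,
round by round, the spaces $V_t^k$ and which of the sets $P_t^k$ are non-empty. These data only
increase, and they can do so only finitely often. Once a round changes nothing, they are final. By
Sublemma~\ref{finite}, the final space for $t_0$ is the one we want.
\end{proof}

\subsection{Translation equivalence}

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $u$ and $v$ be non-trivial and cyclically reduced. Let $X\subseteq F$ consist of $1$, the
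basis letters, and all suffixes of $u^2$ and $v^2$. A \emph{model} is a finite tree $K$ with
positive rational edge lengths and a map $\kappa\colon X\to V(K)$ such that
\begin{itemize}
\item every vertex of degree at most two is in the image of $\kappa$;
\item for each basis letter $a$, the rule $\kappa(g)\mapsto\kappa(ag)$, for $g,ag\in X$, extends
to an isometry $\iota_a$ between the convex hulls of these points.
\end{itemize}
Write $|g|_K$ for the distance from $\kappa(1)$ to $\kappa(g)$. The \emph{defect} of the model is
\[
(|u^2|_K-|u|_K)-(|v^2|_K-|v|_K).
\]
A model gives a band system. Its intervals are disjoint copies of the edges of $K$. Its bands are
obtained by cutting each $\iota_a$ at the vertices of $K$ and at their preimages.

\begin{sublem}\label{models}
The elements $u$ and $v$ are translation equivalent if and only if every model with an acyclic
band system has defect zero.
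\end{sublem}

\begin{proof}
If $F$ acts on a simplicial tree with trivial edge stabilisers, then the translation length of any
$g\neq1$ is $d(p,g^2p)-d(p,gp)$, for every point $p$. This follows from (T1) if $g$ has an axis.
Otherwise $g$ and $g^2$ fix the same single vertex, and the difference is zero.

Given $\varphi\in\Aut(F)$, let $\kappa(g)=\varphi(g)$, and let $K$ be the convex hull of these
points in $T$, with all other vertices of degree two suppressed. This is a model with defect
$\|\varphi(u)\|-\|\varphi(v)\|$. It is acyclic, since a cycle in the cell graph would spell a
non-trivial reduced word whose image under $\varphi$ stabilises an edge of $T$.

Conversely, take an acyclic model, scaled so that its cells have length one. Let $T_K$ be the
quotient of $F\times K$ by the identifications $(ga,q)\sim(g,\iota_a(q))$, as in \cite{GLP}. The
copies of $K$ are glued along non-empty subtrees in the pattern of $T$. So $T_K$ is a tree that
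contains $K=\{1\}\times K$ isometrically. Induction on the length of suffixes gives
$g\kappa(1)=\kappa(g)$ for all $g\in X$.

A non-trivial element stabilising an edge of $T_K$ would give a closed walk without backtracking
in the cell graph. So all edge stabilisers are trivial, and the defect is the difference of the
translation lengths of $u$ and $v$ in $T_K$.

The vertex groups of the finite graph of groups $T_K/F$ are free of finite rank. Replacing them by
roses with petals of length $\epsilon>0$ gives a free discrete action on a metric tree. By
\cite{KLSS}, translation equivalent elements have equal translation lengths in every free discrete
action on an $\mathbb R$-tree. Letting $\epsilon$ tend to zero shows that in this case the defect
is zero.
\end{proof}

The \emph{scheme} of a model consists of $K$ without its lengths, the map $\kappa$, the type $t$
of the band system, and the letter to which each band belongs. The tree $K$ has at most $2|X|$
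vertices, so each letter has $O(|X|)$ bands. Whether the bands of a letter $a$ fit together to a
homeomorphism between the required hulls that sends $\kappa(g)$ to $\kappa(ag)$ depends only on
these combinatorial data. So we can list the finitely many candidates that pass this test, and
they include all schemes.

For each candidate, every positive vector of $L_t$ defines a model, and the defect is an explicit
linear function on $L_t$. It vanishes on all acyclic systems if and only if it vanishes on their
span, which we compute by Lemma~\ref{span}. By Sublemma~\ref{models}, this decides translation
equivalence.
\end{proof}

\end{document}
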